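\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\prof}{\boldsymbol{\sigma}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\score}{sc}

\title{Computing Condorcet Winning Sets with Small Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee is $\alpha$-undominated if no outside candidate is preferred to all of its members by more than an $\alpha$ fraction of the voters; for $\alpha=\frac12$ it is a Condorcet winning set. Every election has such a committee of size $O(1/\alpha)$, whatever the number $m$ of candidates. We determine exactly when a committee of bounded size can be found if each voter ranks only $t$ candidates. This is possible if and only if $\alpha>1/\lfloor (t+1)^2/4\rfloor$, and committees of the optimal order $t^2$ come within any fixed factor of this threshold. In all other cases but one, an algorithm that is always correct must be prepared to select every candidate. The exception is that of Condorcet winning sets and pairwise comparisons, where we show that $(1-o(1))\log_2 m$ candidates are necessary, even with randomization. This matches the classic bound of Elkind, Lang, and Saffidine. With comparisons of three candidates, forty always suffice. Finally, above the threshold, we show that the randomized query complexity is $\Theta(m)$.
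\end{abstract}

\section{Introduction}

Condorcet's paradox shows that, whichever single candidate is elected, a majority may agree on someone they would rather have. A natural remedy is to elect several. \citet{ELS} call a committee a \emph{Condorcet winning set} if no majority prefers one outside candidate to every member. They observed that about $\log_2 m$ of the $m$ candidates always suffice, and asked whether a constant number do. The answer is yes \citep{JMW}, and the constant has since been lowered to six \citep{CLRVW} and then to five \citep{NSL}. More generally, there is always a committee of size $O(1/\alpha)$ that no outsider beats among more than an $\alpha$ fraction of the voters.

Guarantees that do not depend on $m$ matter most when $m$ is very large, as when a platform condenses thousands of proposals into a short list. These are also the settings in which nobody can rank all of the candidates. The platform shows each participant a few of them, and at best it learns how the population ranks each small set.

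Here the old and the new bounds differ. The logarithmic bound needs only the outcomes of pairwise contests. The constant bounds are proved using complete rankings, and the direct way to check a committee of size $k$ is to have voters rank $k+1$ candidates at once. Is the extra information necessary? Can a Condorcet winning set of constant size be found from pairwise margins? And if voters can rank $t$ candidates, how small a group can a short list be guaranteed to protect?

\subsection{Contributions}

We answer these questions for every $t\ge 2$ and every $\alpha$. The answers are governed by the number
\[
\alpha_t:=\frac{1}{\lfloor (t+1)^2/4\rfloor},
\qquad\text{so that}\qquad
\alpha_2,\alpha_3,\alpha_4,\alpha_5,\ldots=\tfrac12,\tfrac14,\tfrac16,\tfrac19,\ldots
\]
For fixed $t$ and $\alpha$, the worst-case committee size needed by an algorithm that always returns an $\alpha$-undominated committee is as follows.
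\begin{center}
\begin{tabular}{l|ccc}
 & $\alpha<\alpha_t$ & $\alpha=\alpha_t$ & $\alpha>\alpha_t$\\\hline
$t=2$ & $m$ & $(1+o(1))\log_2 m$ & $O(1)$\\
$t\ge3$ & $m$ & $m$ & $O(1)$
\end{tabular}
\end{center}

We start with the negative entries. Section~\ref{sec:constructions} builds two families of profiles that small queries cannot tell apart. In the first, a hidden candidate is the favorite of at least an $\alpha_t$ fraction of the voters, although every query returns the uniform distribution. This gives the entries equal to $m$ (Theorem~\ref{thm:impossible}). In the second, a hidden set of candidates wins its pairwise contests with the same voters each time. This shows that no rule based on pairwise margins improves on the logarithmic bound, even in its leading constant and even with randomization (Theorem~\ref{thm:pairs}).

We then show that there are no other obstacles. Queries of size three find a Condorcet winning set of size at most $40$ (Theorem~\ref{thm:triples}). Our main result (Theorem~\ref{thm:main}) is that, for each $\varepsilon>0$, queries of size $t$ find a $(1+\varepsilon)\alpha_t$-undominated committee of size $O_\varepsilon(t^2)$. Thus, as $\alpha\to0$, voters need to rank only $(2+\varepsilon)/\sqrt\alpha$ candidates, the constant $2$ is optimal, and the committee has the same order of size as under full information. In particular, the best guarantee for committees of size $k$ is $\Theta(1/k+1/t^2)$ (Corollary~\ref{cor:tradeoff}).

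Lastly, we consider the number of queries. The algorithms above are deterministic and query every set of $t$ candidates. With randomization, $\Theta(m)$ queries are necessary and sufficient for any fixed $t$ and $\alpha_t<\alpha<1$ (Theorem~\ref{thm:queries}).

\subsection{Related Work}

The existence results of \citet{JMW}, \citet{CLRVW}, and \citet{NSL} sample a committee from an equilibrium lottery, an approach that builds on the stable lotteries of \citet{CJMW}. We use a lottery of this kind (Lemma~\ref{lem:lottery}), as well as the idea of \citet{JMW} of giving a second committee to the voters whom the sample serves poorly.

\citet{CRW} and \citet{BCT} show that a bounded number of candidates approximately dominates all others in pairwise contests. Their result gives the entry $t=2$, $\alpha>\frac12$ of our table. We borrow from \citet{CRW} the technique of controlling all outsiders at once through each voter's empirical distribution function. Applying that technique to stable lotteries would reach any $\alpha>1/t$, which already gives some constant size for triples. Our threshold is smaller than $1/t$ for every $t\ge3$, by a factor of about $t/4$, and it is exact.

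The query model is that of \citet{HHT}, who characterize the positional scoring rules that it can compute, extending \citet{BS}. Their impossibility for plurality uses indistinguishable profiles, each favoring a different candidate. Theorem~\ref{thm:impossible} uses the same form of argument, with profiles that make the hidden advantage asymptotically as large as possible. The same information is studied for metric distortion by \citet{CRTW}, and committee selection from small approval queries is studied by \citet{HKPTW}. Square-root savings from low-degree polynomials go back to the approximate inclusion--exclusion of \citet{LN}, and \citet{CGKPT} use them to learn choice probabilities from small slates.

\section{Preliminaries}

\subsection{Profiles and committees}

Let $C$ be a set of $m\ge2$ candidates. A \emph{profile} $\prof$ is a probability distribution over rankings of $C$. We call a ranking $\sigma\sim\prof$ a \emph{voter}, and write $a\succ_\sigma b$ if she ranks $a$ above $b$.\footnote{The lower bounds also hold for finite electorates. The profiles of Lemma~\ref{lem:tournament} have rational probabilities. In Lemma~\ref{lem:favorite}, the profiles with uniform answers form a rational polytope, so we may replace $\prof^a$ by a vertex that maximizes the first-place share of $a$.}
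For a \emph{committee} $S\subseteq C$ and an outsider $a\notin S$, let
\[
\dom(a,S):=\Pr_{\sigma\sim\prof}[\,a\succ_\sigma s\text{ for all }s\in S\,].
\]
This can only decrease as $S$ grows. The committee is \emph{$\alpha$-undominated} if $\dom(a,S)\le\alpha$ for all $a\notin S$, and is a \emph{Condorcet winning set} if it is $\frac12$-undominated. Some authors require strict inequality. This affects only the entry $t=2$, $\alpha=\frac12$ of our table, where one must then exclude pairwise ties.

\begin{fact}[\citealp{JMW}; see also \citealp{CLRVW}]\label{fact:exist}
There is an absolute constant $\kappa\ge1$ such that, for every integer $k\ge1$, every profile has a $(\kappa/k)$-undominated committee of size at most $k$.
\end{fact}

\subsection{Query model}

A \emph{$t$-query algorithm} may repeatedly choose a set $Q\subseteq C$ of size at most $t$ and learn the exact distribution of the voters' rankings of $Q$. It may be adaptive and randomized. Profiles are \emph{$t$-indistinguishable} if they give the same answer to every such query. On such profiles, an algorithm has the same output distribution.

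\subsection{Polynomials and samples}

We need the Gauss--Radau ($t$ odd) and Gauss--Lobatto ($t$ even) quadrature rules, rescaled to $[0,1]$. Write $t-1=2n+e$ with $e\in\{0,1\}$, and let $J_t(x):=P_n^{(1,e)}(1-2x)/(n+1)$, where $P_n^{(1,e)}$ is the Jacobi polynomial of degree $n$.

\begin{fact}[{\citealp[25.4.31--32]{AS}; \citealp[Theorem 7.32.1]{Szego}}]\label{fact:quad}
For $t\ge2$, we have $J_t(0)=1$ and $|J_t|\le1$ on $[0,1]$, and $J_t$ has $n$ zeros in $(0,1)$. There is a random variable $X_t$ whose support consists of $0$, these zeros, and (if $e=1$) the point $1$, such that $\Pr[X_t=0]=\alpha_t$ and
\[
\E[p(X_t)]=\int_0^1p(x)\,dx\qquad\text{for every polynomial $p$ of degree at most $t-1$.}
\]
\end{fact}

For example, $X_3$ equals $0$ with probability $\frac14$ and $\frac23$ otherwise. Define $g_t(x):=(1-x)^eJ_t(x)^2$. This polynomial has degree $t-1$ and vanishes on the support of $X_t$ except at $0$. Hence
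\begin{equation}\label{eq:g}
g_t(0)=1,\qquad 0\le g_t\le1\text{ on }[0,1],\qquad \int_0^1g_t=\alpha_t.
\end{equation}
We also need polynomials that decay quickly. For an integer $d\ge1$, define $h_d$ by
\[
h_d(\sin^2\theta):=\Big(\frac{\sin d\theta}{d\sin\theta}\Big)^4 .
\]
Since $\sin^2d\theta$ is a polynomial of degree $d$ in $\sin^2\theta$ without constant term, $h_d$ is a polynomial of degree $2d-2$. It satisfies
\begin{equation}\label{eq:h}
h_d(0)=1,\qquad 0\le h_d(x)\le\min\{1,(d^2x)^{-2}\}\text{ on }(0,1].
\end{equation}
By Markov's inequality for polynomials, a polynomial of degree at most $t$ with values in $[0,1]$ on $[0,1]$ is $2t^2$-Lipschitz there.

\begin{fact}\label{fact:emp}
Let $F$ be the empirical distribution function of $k$ independent uniform points in $[0,1]$, and let $\Delta:=\sup_x|F(x)-x|$.
\begin{enumerate}
\item[(i)] $\E[\Delta^2]\le(1+\ln2)/(2k)$. In particular, $\E[\Delta]\le1/\sqrt k$.
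\item[(ii)] For $0<b\le\frac12$ and $\eta>0$, with probability at least $1-3/(kb\eta^2)$ we have $|F(x)-x|\le\eta\max\{x,b\}$ for all $x\in[0,1]$.
\end{enumerate}
\end{fact}

Part (i) follows by integrating $\Pr[\Delta^2>y]\le\min\{1,2e^{-2ky}\}$ \citep{Massart}. For part (ii), $F(x)/x-1$ is a reverse martingale and $(F(x)-x)/(1-x)$ is a martingale \citep{SW}. At $x=b$ their second moments are at most $1/(kb)$ and $2b/k$. Doob's inequality therefore bounds the probability of a violation by $1/(kb\eta^2)$ on $[b,1]$ and by $2/(kb\eta^2)$ on $[0,b]$.

\section{Two Indistinguishable Families}\label{sec:constructions}

All of our lower bounds on committee size come from the two constructions of this section. The first hides a popular candidate in what appears to be uniform noise.

\begin{lemma}\label{lem:favorite}
For every $t\ge2$ and $a\in C$, there is a profile $\prof^a$ that is $t$-indistinguishable from the uniform profile and ranks $a$ first with probability at least $\alpha_t$. If $t\ge3$, this probability is strictly greater than $\alpha_t$.
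\end{lemma}

\begin{proof}
Place $a$ at the point $X_t$, place every other candidate at an independent uniform point of $[0,1]$, and rank the candidates from left to right. Ties have probability zero.

A query that omits $a$ clearly has a uniform answer. Now consider a query that contains $a$, and a ranking of it with $i$ candidates above $a$ and $j$ below. Since $i+j\le t-1$, Fact~\ref{fact:quad} shows that this ranking has probability
\[
\E\Big[\frac{X_t^i(1-X_t)^j}{i!\,j!}\Big]=\int_0^1\frac{x^i(1-x)^j}{i!\,j!}\,dx=\frac1{(i+j+1)!},
\]
as it does in the uniform profile.

Finally, $a$ is first with probability $\E[(1-X_t)^{m-1}]\ge\Pr[X_t=0]=\alpha_t$. For $t\ge3$, the support of $X_t$ meets $(0,1)$, so the inequality is strict.
\end{proof}

For $t=2$, the hidden candidate has the support of exactly half of the voters, which does not defeat a committee. The second construction supplies the missing votes.

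\begin{lemma}\label{lem:tournament}
Fix a tournament on $C$, with edges written $a\to c$. There are $2$-indistinguishable profiles $\{\prof^H\}_{H\subseteq C}$ with the following property. If $a\in H$, $S\cap H=\emptyset$, and $a\to s$ for all $s\in S$, then $\dom(a,S)>\frac12$ in $\prof^H$.
\end{lemma}

\begin{proof}
Let $\eta:=1/(4m^3)$, and call $\Pr[c\succ c']-\frac12$ the \emph{margin} of $(c,c')$. We will give every edge of the tournament margin exactly $\eta$, regardless of $H$.

Let $R:=C\setminus H$. For $a\in H$, split $R$ into $I_a:=\{c\in R:c\to a\}$ and $O_a:=\{c\in R:a\to c\}$. The profile $\prof^H$ has two kinds of voters.
\begin{itemize}
\item \emph{Special voters.} For each $a\in H$, each of the two rankings
\[
(H\setminus\{a\})\succ I_a\succ a\succ O_a
\qquad\text{and}\qquad
I_a\succ a\succ O_a\succ(H\setminus\{a\})
\]
has probability $\eta$. The order within each block is fixed arbitrarily.
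\item \emph{Ordinary voters.} With the remaining probability $\lambda:=1-2|H|\eta\ge\frac12$, a voter draws a ranking of $H$ and a ranking of $R$ from distributions chosen below. She then flips a fair coin to decide which of the two sets goes on top.
\end{itemize}

Fix $a\in H$, and set aside its own two special rankings. Exactly half of the remaining probability $1-2\eta$ puts $a$ above all of $R$, and the other half puts it below all of $R$. Its own two rankings put $a$ below $I_a$ and above $O_a$. Hence every edge between $a$ and $R$ has margin $\eta$. Moreover, $\dom(a,S)\ge\frac12+\eta$ for every $S\subseteq O_a$, which is the required property.

It remains to set the margins within $H$ and within $R$. The special voters contribute at most $m\eta$ in absolute value to any margin. So it suffices to realize, among the ordinary voters, prescribed margins of absolute value at most $(m+1)\eta/\lambda\le4m\eta$ on each of the two sets. We use the gadget of \citet{McGarvey}. For a pair $c,c'$ and a ranking $\tau$ of the rest of the set, the equal mixture of $c\succ c'\succ\tau$ and $\mathrm{reverse}(\tau)\succ c\succ c'$ has margin $\frac12$ on $(c,c')$ and margin $0$ on all other pairs. For each pair with prescribed margin $u>0$, use its gadget with probability $2u$. These probabilities sum to at most $\binom m2\cdot8m\eta\le1$, and we assign the rest to a uniform ranking.
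\end{proof}

\section{Computing Undominated Committees}

We now determine which guarantees are attainable. Lemma~\ref{lem:favorite} shows that, below the threshold, an algorithm can do no better than guess.

\begin{theorem}\label{thm:impossible}
Suppose that $t\ge2$ and $\alpha<\alpha_t$, or that $t\ge3$ and $\alpha=\alpha_t$. For every randomized $t$-query algorithm that selects at most $k$ candidates, there is a profile on which its output is $\alpha$-undominated with probability at most $k/m$.
\end{theorem}

\begin{proof}
The output $S$ has the same distribution on all the profiles $\prof^a$. Some candidate $a$ lies in $S$ with probability at most $k/m$. On $\prof^a$, we have $\dom(a,S)>\alpha$ whenever $a\notin S$.
\end{proof}

\subsection{Pairwise comparisons}

Theorem~\ref{thm:impossible} leaves out one boundary case, which is the setting of the original logarithmic bound.

\begin{theorem}\label{thm:pairs}
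Let $L:=\log_2m$. A deterministic $2$-query algorithm can always find a Condorcet winning set of size at most $\log_2(m+1)$. For every randomized $2$-query algorithm that selects at most $L-3\log_2L$ candidates, there is a profile on which its output is a Condorcet winning set with probability $O(1/L)$.
\end{theorem}

\begin{proof}
The first statement is the argument of \citet{ELS}. Among any $r$ candidates, one beats or ties at least $(r-1)/2$ of the others. Select it, discard it together with those others, and repeat. Each step at least halves $r+1$.

For the second statement, we may assume that $m$ is large. Let $k:=\lfloor L-3\log_2L\rfloor$. Say that $a$ \emph{covers} $S$ in a tournament if $a\to s$ for all $s\in S$. In a uniformly random tournament, the number of candidates covering a given $k$-set is binomial with mean $(m-k)2^{-k}\ge L^3/2$. By a Chernoff bound, it is below $L^3/4$ with probability at most $e^{-L^3/16}$. There are at most $2^{L^2}$ such sets. So we can fix a tournament in which every $k$-set, and hence every smaller set, is covered by at least $L^3/4$ candidates.

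Put each candidate in $H$ independently with probability $L^{-2}$, and run the algorithm on the profile $\prof^H$ of Lemma~\ref{lem:tournament}. Its output $S$ is independent of $H$. By the lemma, $S$ can be a Condorcet winning set only if $H$ meets $S$ or $H$ misses every candidate that covers $S$. This has probability at most
\[
kL^{-2}+(1-L^{-2})^{L^3/4}\le\frac1L+e^{-L/4}.
\]
The same bound therefore holds for some fixed $H$.
\end{proof}

\subsection{Certificates and triples}

Small queries do not reveal $\dom(a,S)$, so our algorithms work with upper bounds on it. A \emph{test} for $S$ is a polynomial $P$ of degree at most $t-1$ in variables $(y_s)_{s\in S}$ such that $P(0)=1$ and $P\ge0$ on $\{0,1\}^S$. For $a\notin S$, let
\[
\score_P(a):=\E_{\sigma\sim\prof}\big[P(y)\big],\qquad\text{where }y_s=\mathbf 1[s\succ_\sigma a].
\]
We say that $S$ \emph{$\alpha$-certifies} $a$ if $\score_P(a)\le\alpha$ for some test $P$. A committee is \emph{$\alpha$-certified} if it $\alpha$-certifies every outsider.

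\begin{lemma}\label{lem:test}
If $S$ $\alpha$-certifies $a$, then $\dom(a,S)\le\alpha$. Whether $S$ $\alpha$-certifies $a$ can be decided with at most $2^{|S|}$ queries of size at most $t$, all contained in $S\cup\{a\}$.
\end{lemma}

\begin{proof}
Every test satisfies $P(y)\ge\mathbf 1[y=0]$, and $y=0$ says that the voter prefers $a$ to all of $S$. This proves the first claim. For the second, a monomial whose variables are indexed by $T\subseteq S$ has expectation $\Pr[a\text{ is last in }T\cup\{a\}]$. As $|T|\le t-1$, one query reveals this number. The existence of a suitable $P$ is then a linear program in its coefficients.
\end{proof}

It thus suffices to prove that a small certified committee \emph{exists}, since a deterministic algorithm can then find one by trying all committees of that size. The existence proof is free to use complete rankings.

Let $D$ be a lottery over $C$. Each voter $\sigma$ divides $[0,1]$ into consecutive intervals of lengths $D(c)$, in her order of preference. Candidate $a$ receives the interval consisting of the points
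\[
x_\sigma(a,u):=D(\{c:c\succ_\sigma a\})+u\,D(a),\qquad u\in[0,1].
\]
The next lemma is a version of the equilibrium lotteries of \citet{CLRVW} and \citet{NSL}. We include the proof because our functions $W$ are not monotone.

\begin{lemma}\label{lem:lottery}
For every profile and every continuous $W:[0,1]\to\mathbb R$, there is a lottery $D$ such that, for all $a\in C$,
\[
\E_{\sigma,u}\big[W(x_\sigma(a,u))\big]\le\int_0^1W,
\]
where $u$ is uniform in $[0,1]$.
\end{lemma}

\begin{proof}
Write $f_a(D)$ for the left side and $w$ for the right side. Each $f_a$ is continuous. Since every voter's intervals tile $[0,1]$, we have $\sum_aD(a)f_a(D)=w$. Let $r_a:=\max\{0,f_a(D)-w\}$ and $r:=\sum_ar_a$. By Brouwer's theorem, the map $D(a)\mapsto(D(a)+r_a)/(1+r)$ has a fixed point, at which $r_a=rD(a)$ for all $a$. If $r>0$, then $f_a(D)>w$ throughout the support of $D$, contradicting the identity above. Hence $r=0$.
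\end{proof}

We turn a lottery into a committee by sampling. Draw $s_1,\dots,s_k\sim D$ and uniform $u_1,\dots,u_k\in(0,1)$, all independently, and let $S:=\{s_1,\dots,s_k\}$. For each fixed voter $\sigma$, the points $x_\sigma(s_i,u_i)$ are independent and uniform in $[0,1]$. Let $F_\sigma$ be their empirical distribution function, and let $\Delta_\sigma:=\sup_x|F_\sigma(x)-x|$. None of these points lies in the interval of an outsider. Therefore, for every $a\notin S$,
\begin{equation}\label{eq:bridge}
\bar y:=\frac1k\sum_{i=1}^ky_{s_i}=F_\sigma(x_\sigma(a,u))\qquad\text{for all }u\in[0,1].
\end{equation}
Note that $F_\sigma$ does not depend on $a$, so no union bound over outsiders will be needed.

\begin{theorem}\label{thm:triples}
A deterministic $3$-query algorithm can always find a Condorcet winning set of size at most $40$.
\end{theorem}

\begin{proof}
Let $p(x):=1-\frac54x$, so that $\int_0^1p^2=\frac{13}{48}$. Apply Lemma~\ref{lem:lottery} with $W=p^2$, and sample $k=40$ candidates. By Fact~\ref{fact:emp}(i), we can fix a sample with $\E_\sigma[\Delta_\sigma^2]\le(1+\ln2)/80$.

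The polynomial $P:=p(\bar y)^2$ is a test of degree $2$. For $a\notin S$, equation~\eqref{eq:bridge} gives $|p(\bar y)|\le|p(x_\sigma(a,u))|+\frac54\Delta_\sigma$. Taking $L^2$ norms over $(\sigma,u)$,
\[
\sqrt{\score_P(a)}\le\sqrt{\frac{13}{48}}+\frac54\sqrt{\frac{1+\ln2}{80}}<0.703<\frac1{\sqrt2}.
\]
So $S$ is $\frac12$-certified.
\end{proof}

\subsection{The threshold for every query size}

We come to the main result, which matches Theorem~\ref{thm:impossible} for all $t$ at once.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $K_\varepsilon$ such that, for every $t\ge2$, every profile has a $(1+\varepsilon)\alpha_t$-certified committee of size at most $K_\varepsilon t^2$. Hence a deterministic $t$-query algorithm can always find a $(1+\varepsilon)\alpha_t$-undominated committee of at most this size.
\end{theorem}

The order $t^2$ is optimal even with full information, because $\dom(a,S)=1/(|S|+1)$ in the uniform profile. Reaching it takes more than sampling. Fact~\ref{fact:emp} allows a sample of size $O(t^2)$ to misrepresent a small constant fraction of the voters, while our whole budget is of order $1/t^2$. We handle those voters with a second committee, which uses only a small share of the degree, and then multiply the two tests. The second committee comes from the following lemma.

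\begin{lemma}\label{lem:layers}
For every profile and integer $d\ge2$, there is a committee $B$ of size at most $d^2$ such that, for every $a\notin B$,
\[
\E_\sigma\big[h_d(N/d^2)\big]\le\frac{512\kappa}{d^2},\qquad\text{where }N:=|\{s\in B:s\succ_\sigma a\}|.
\]
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor d^2/4\rfloor\ge d^2/8$. We choose disjoint layers $B_1,\dots,B_\ell$ in turn. Layer $B_i$ is given by Fact~\ref{fact:exist} with size bound $\lceil\ell/i^{3/2}\rceil$, applied to the candidates that lie in no earlier layer. Let $B$ be the union of the layers. Since $\sum_ii^{-3/2}<3$, we have $|B|\le4\ell\le d^2$. If the candidates run out, then $B=C$ and there is nothing to prove.

Fix $a\notin B$. It was present when each layer was chosen, so $\dom(a,B_i)\le\kappa i^{3/2}/\ell$. We claim that, for every integer $j\ge1$,
\begin{equation}\label{eq:tail}
\Pr[N<j]\le6\kappa j^{3/2}/\ell.
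\end{equation}
If $2j>\ell$, the right side exceeds $1$. Otherwise, a voter with $N<j$ prefers $a$ to the whole of more than $j$ of the first $2j$ layers. The expected number of such layers is at most $2j\cdot\kappa(2j)^{3/2}/\ell$, so~\eqref{eq:tail} follows from Markov's inequality.

By~\eqref{eq:h}, $h_d(N/d^2)\le N^{-2}$ when $N\ge1$. Grouping the values of $N$ dyadically,
\[
\E[h_d(N/d^2)]\le\Pr[N<1]+\sum_{i\ge0}4^{-i}\Pr[N<2^{i+1}]
\le\frac{6\kappa}{\ell}\Big(1+2^{3/2}\sum_{i\ge0}2^{-i/2}\Big)\le\frac{64\kappa}{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat any one value of $t$. Apply Lemma~\ref{lem:lottery} with $W=g_t$, and fix a sample of size $k$ with $\E_\sigma[\Delta_\sigma]\le1/\sqrt k$. By~\eqref{eq:g}, $P:=g_t(\bar y)$ is a test. Since $g_t$ is $2t^2$-Lipschitz, equation~\eqref{eq:bridge} gives
\[
\score_P(a)\le\alpha_t+2t^2/\sqrt k\qquad\text{for all }a\notin S.
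\]
This is at most $(1+\varepsilon)\alpha_t$ for some $k$ depending only on $t$ and $\varepsilon$. Any finite set of values of $t$ can thus be absorbed into $K_\varepsilon$, and we may assume that $t$ is large in terms of $\varepsilon$.

\paragraph{Parameters.}
Let $\delta\in(0,\frac18]$ be a small constant depending on $\varepsilon$, and set
\[
d:=\lfloor\delta t\rfloor,\qquad t':=t-4d,\qquad b:=\frac{t^2}{\delta d^4},\qquad
\eta:=\frac{2}{t^2d^4b^3}=2\delta^3\Big(\frac dt\Big)^8,\qquad k:=\Big\lceil\frac3{b\eta^2\delta^3}\Big\rceil.
\]
For large $t$, we have $d\ge\max\{2,\delta t/2\}$ and $t'\ge2$. It follows that $\delta^{-5}\le bt^2\le16\delta^{-5}$ and $\delta^{11}/128\le\eta\le\frac12$. In particular, $k=O_\delta(t^2)$, and $b\le\frac12$ for large $t$. Define
\[
G:=g_{t'}h_d,\qquad W(x):=G(x)+\frac4{d^4\max\{x,b\}^2}.
\]
By~\eqref{eq:g} and~\eqref{eq:h}, $G(0)=1$ and $0\le G\le\min\{g_{t'},h_d\}\le1$ on $[0,1]$. The function $W$ is continuous and nonnegative, and
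\begin{equation}\label{eq:W}
\int_0^1W\le\alpha_{t'}+\frac8{d^4b}=\alpha_{t'}+\frac{8\delta}{t^2}.
\end{equation}

\paragraph{The first committee.}
Apply Lemma~\ref{lem:lottery} to $W$, and sample $k$ candidates to form $S$. Call a voter $\sigma$ \emph{typical} if $|F_\sigma(x)-x|\le\eta\max\{x,b\}$ for all $x$. By Fact~\ref{fact:emp}(ii), each voter is atypical with probability at most $\delta^3$. So we can fix a sample for which at most a $\delta^3$ fraction of the voters is atypical.

We claim that every typical voter satisfies
\begin{equation}\label{eq:envelope}
G(F_\sigma(x))\le W(x)\qquad\text{for all }x\in[0,1].
\end{equation}
If $x\le b$, we use that $G$ has degree at most $t$ and is therefore $2t^2$-Lipschitz. This gives $G(F_\sigma(x))\le G(x)+2t^2\eta b$, which equals $W(x)$ by the choice of $\eta$. If $x>b$, then $F_\sigma(x)\ge x/2$, and so $G(F_\sigma(x))\le h_d(F_\sigma(x))\le4/(d^4x^2)\le W(x)$.

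\paragraph{The second committee.}
Let $B$ be the committee of Lemma~\ref{lem:layers} for the profile conditioned on the atypical voters. If they have probability zero, let $B:=\emptyset$. Then $|S\cup B|\le k+d^2=O_\delta(t^2)$. Consider
\[
P:=G(\bar y)\cdot h_d\Big(\frac1{d^2}\sum_{s\in B}y_s\Big).
\]
Both arguments lie in $[0,1]$ for Boolean $y$, so both factors do as well. Also $P(0)=1$, and $P$ has degree at most $(t'-1)+2(2d-2)\le t-1$. Thus $P$ is a test for $S\cup B$.

Fix $a\notin S\cup B$. For a typical voter, we bound $P$ by its first factor. By~\eqref{eq:bridge} and~\eqref{eq:envelope}, this is at most $W(x_\sigma(a,u))$ for every $u$. Since $W\ge0$, Lemma~\ref{lem:lottery} shows that the typical voters contribute at most $\int_0^1W$ to the score. For an atypical voter, we bound $P$ by its second factor. By Lemma~\ref{lem:layers}, these voters contribute at most $\delta^3\cdot512\kappa/d^2\le2048\kappa\delta/t^2$. Together with~\eqref{eq:W},
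\[
\score_P(a)\le\alpha_{t'}+\frac{(8+2048\kappa)\delta}{t^2}.
\]
Finally, $\alpha_{t'}\le4/t'^2\le4/((1-4\delta)t)^2$ and $\alpha_t\ge4/(t+1)^2$. Hence
\[
\frac{\score_P(a)}{\alpha_t}\le\Big(1+\frac1t\Big)^2\Big(\frac1{(1-4\delta)^2}+(2+512\kappa)\delta\Big),
\]
which is at most $1+\varepsilon$ when $\delta$ is small and $t$ is large.
\end{proof}

\begin{corollary}\label{cor:tradeoff}
Let $k\ge1$ and $t\ge2$. The best $\alpha$ that a $t$-query algorithm can guarantee for all $m$, using committees of size at most $k$, is $\Theta(1/k+1/t^2)$.
\end{corollary}

\begin{proof}
For $m>k$, Theorem~\ref{thm:impossible} gives $\alpha\ge\alpha_t$, and the uniform profile gives $\alpha\ge1/(k+1)$. For the upper bound, let $r:=\min\{t,\lfloor\sqrt{k/K_1}\rfloor\}$. If $r\ge2$, then Theorem~\ref{thm:main} with query size $r$ achieves $2\alpha_r\le8/r^2=O(1/k+1/t^2)$. Otherwise $k<4K_1$, and the trivial guarantee $\alpha=1$ suffices.
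\end{proof}

\section{Query Complexity}

So far we have allowed an algorithm to query all $\binom mt$ sets. A given committee of bounded size can be checked with only $O(m)$ queries, by Lemma~\ref{lem:test}. We now show that finding one is no more expensive, at the price of a constant factor in its size.

\begin{theorem}\label{thm:queries}
Fix $t\ge2$ and $\alpha_t<\alpha<1$.
\begin{enumerate}
\item[(i)] There is a randomized $t$-query algorithm that always outputs an $\alpha$-undominated committee of size $O(1)$ and makes $O(m)$ queries in expectation.
\item[(ii)] A randomized $t$-query algorithm that makes at most $q$ queries and selects at most $k$ candidates outputs an $\alpha$-undominated committee with probability at most $(qt+k)/m$ on some profile.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), Theorem~\ref{thm:main} gives a constant $k$ such that every profile has an $\alpha$-certified committee of size at most $k$. We may assume that $m$ is large, as otherwise we can make all queries. Let $r:=\lceil m^{1/t}\rceil$. For any set $U$ of at most $r$ candidates, $O(m)$ queries reveal all answers within $U$. They therefore let us find a set $S\subseteq U$ of size at most $k$ that $\alpha$-certifies all of $U\setminus S$. We call this \emph{solving} $U$.

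The algorithm keeps a set $A$ of active candidates, initially $C$. While $|A|>r$, it performs the following round.
\begin{enumerate}
\item Draw $r$ independent uniform candidates from $A$, and solve the resulting set to obtain $S$.
\item Compute the set $A_S$ of candidates in $A\setminus S$ that $S$ does not $\alpha$-certify. By Lemma~\ref{lem:test}, this takes at most $2^km$ queries.
\item If $|A_S|\le|A|/\sqrt r$, the round \emph{succeeds}: add $S$ to the output and replace $A$ by $A_S$. Otherwise, change nothing.
\end{enumerate}
Once $|A|\le r$, the algorithm solves $A$ and adds the result to the output.

Every candidate outside the output is $\alpha$-certified by one of the added sets, so the output is $\alpha$-undominated. After $2t-2$ successful rounds, we have $|A|\le m/r^{t-1}\le r$. Hence the output has size at most $2tk$.

Each round makes $O(m)$ queries, so it remains to show that a round succeeds with probability at least $\frac12$. Fix a set of at most $k$ of the $r$ draws, condition on their values, and let $S$ be the set of these values. If $|A_S|>|A|/\sqrt r$, then the remaining draws all miss $A_S$ with probability at most $e^{-(r-k)/\sqrt r}$. In a failed round, this happens for some such set of draws. By a union bound, the probability of failure is at most $(r+1)^ke^{-(r-k)/\sqrt r}$, which is below $\frac12$ for large $m$.

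For (ii), fix a ranking $\tau$. Choose $a$ uniformly at random, and let every voter hold the ranking obtained by moving $a$ to the top of $\tau$. A committee is then $\alpha$-undominated only if it contains $a$. Fix the random choices of the algorithm, and consider its run when every voter holds $\tau$. At most $qt+k$ candidates are queried or selected in that run. If $a$ is not among them, the algorithm receives the same answers on the true profile and omits $a$. So it succeeds with probability at most $(qt+k)/m$ on average over $a$, and hence for some $a$.
\end{proof}

\section{Discussion}

Small undominated committees always exist, but whether they can be found depends sharply on how many candidates a voter compares. For Condorcet winning sets, pairwise margins force a committee of size about $\log_2m$, while triples give a constant size, even with linearly many queries. In general, a committee of bounded size can be made $\alpha$-undominated exactly when $\alpha>\alpha_t$. For a platform, this means that doubling the length of a ballot protects groups about four times smaller.

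Several quantitative questions remain. We have not optimized the constant $40$, and we do not know whether triples force larger Condorcet winning sets than complete rankings do. Our results do not determine the optimal size under complete rankings either. The constant $K_\varepsilon$ in our proof is very large, and its true growth as $\varepsilon\to0$ is open. Finally, Theorem~\ref{thm:queries} relies on sampling candidates at random, and it would be interesting to know how many queries a deterministic algorithm needs.

\end{document}
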